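\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[matrix,arrow]{xy}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\K}{\Bbbk}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\ten}{\otimes}
\newcommand{\tp}{\otimes_\pi}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\sk}{\operatorname{sk}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pr}{\mathrm{pr}}

\title{A short proof that spectral sequence operations\\ converge to Araki--Kudo operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hackney proved that the operations in the mod 2 homology spectral sequence of a cosimplicial $E_\infty$-space $X$ are compatible with the Araki--Kudo operations on $H_*(\Tot X)$. We give a short proof of this theorem, in its external form for arbitrary cosimplicial spaces, and of the corresponding statement for products. An adjunction reduces the comparison of spaces with chain complexes to the case of constant cosimplicial spaces. The universal example is then handled by a model with finitely many columns.
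\end{abstract}

\section{Introduction}

Let $X$ be a cosimplicial algebra over an $E_\infty$ operad $\C$. Turner \cite{turner}, and by another method Hackney \cite{H1}, constructed operations in the mod 2 homology spectral sequence of $X$. On the limit page, Hackney's operations are maps
\begin{equation}\label{E:v}
Q^m\colon E^\infty_{-s,t}\to E^\infty_{-v,\,v+t-s+m},\qquad v=v(t,s,m)=\max(s,\ t+s-m),
\end{equation}
defined for $m\geq t-s$. They are called vertical when $m\geq t$, so that $v=s$, and horizontal when $m\leq t$. The space $\Tot X$ is again a $\C$-algebra, so its homology has Araki--Kudo operations. Bousfield \cite{bousfield} filters this homology and embeds the filtration quotients in $E^\infty$ by a map $\iota$. We reprove the main result of \cite{H2}, which says that the two kinds of operations correspond.

\begin{thm}[Hackney]\label{T:internal}
Let $X$ be a cosimplicial $\C$-space, let $t\geq s\geq 0$, and let $m\geq t-s$. The Araki--Kudo operation $Q^m$ carries $F^{-s}H_{t-s}(\Tot X)$ into $F^{-v}H_{t-s+m}(\Tot X)$ and induces a commutative square
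\[ \xymatrix{
(F^{-s}/F^{-s-1})H_{t-s}(\Tot X) \ar[r]^-{\iota} \ar[d]_{Q^m} & E^\infty_{-s,t}(X) \ar[d]^{Q^m}\\
(F^{-v}/F^{-v-1})H_{t-s+m}(\Tot X) \ar[r]^-{\iota} & E^\infty_{-v,\,v+t-s+m}(X).
}\]
\end{thm}

A statement of this kind, with a sketch of proof, is \cite[5.11]{turner}; the first complete proof is in \cite{H2}. As in that paper, we deduce it from an external version, Theorem~\ref{T:external}, which holds for every cosimplicial space with no fibrancy or convergence hypothesis. From \cite{H1,H2} we need only the definitions of the maps being compared. The rest of this section recalls them, along with some standard homological algebra. The proof occupies Sections~\ref{S:spaces}--\ref{S:completion}, and Section~\ref{S:mult} treats products.

\subsection{Notation and conventions}

Spaces are simplicial sets, $\K=\mathbb{Z}/2$, and $S_*$ denotes normalized chains with coefficients in $\K$. Let $\pi=\{1,\sigma\}$, and let $W$ be the resolution of $\K$ with $W_i=\K\pi\cdot e_i$ for $i\geq0$ and $\partial e_i=(1+\sigma)e_{i-1}$. Fix a contractible free $\pi$-space $E\pi$ and an equivariant quasi-isomorphism $W\to S_*(E\pi)$. When $\C$ is present we take $E\pi=\C(2)$. For a chain complex $Y$ and a space $Z$, put
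\[ \E Y=W\tp(Y\ten Y),\qquad PZ=E\pi\times_\pi(Z\times Z). \]
The functor $\E$ preserves quasi-isomorphisms, by the K\"unneth theorem and the freeness of $W$. The shuffle map, always written $\nabla$, gives a natural quasi-isomorphism $\E S_*Z\to S_*PZ$. All these constructions are applied to cosimplicial objects levelwise.

\subsection{Cosimplicial complexes and their spectral sequence}

The conormalization of a cosimplicial chain complex $Y$ is $CY^p=Y^p/\sum_{k=1}^p d^kY^{p-1}$, with differential $d^0$. By the Dold--Kan theorem \cite[\S8.4]{weibel}, $C$ is an exact equivalence onto bicomplexes concentrated in columns $p\geq0$. Put
\[ TC(Y)_n=\prod_{p\geq0}CY^p_{n+p},\qquad \HH_n(Y)=H_n(TC(Y))\qquad(n\in\mathbb{Z}). \]
Short exact sequences of cosimplicial complexes give long exact sequences in $\HH$. If $Y$ is constant, then $TC(Y)=Y^0$.

The factors with $p\geq s$ form a subcomplex $F^{-s}$, and $F^{-s}\HH(Y)$ is the image of its homology. The associated spectral sequence has $E^1_{-p,q}(Y)=H_q(CY^p)$. A class in $F^{-s}\HH_{t-s}(Y)$ is represented by a cycle in $F^{-s}$, and taking the class of this cycle in $E^\infty$ defines a natural map
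\[ \iota\colon F^{-s}\HH_{t-s}(Y)\to E^\infty_{-s,t}(Y) \]
with kernel $F^{-s-1}$. We use two standard facts.

\begin{itemize}
\item[(a)] A levelwise quasi-isomorphism induces isomorphisms on $E^r$ for $1\leq r\leq\infty$, on $\HH$, and on each $F^{-s}\HH$. Indeed, it is an isomorphism on $E^1$. By the Eilenberg--Moore comparison theorem \cite[5.5.11]{weibel}, an $E^1$-isomorphism of complete, exhaustively filtered complexes is a quasi-isomorphism, and this applies to each $F^{-s}$.

\item[(b)] For cosimplicial $\K$-modules $U$ and $V$, the Alexander--Whitney map $CU\ten CV\to C(U\ten V)$ is a natural quasi-isomorphism and is the identity in degree $0$. This is the dual Eilenberg--Zilber theorem \cite[\S8.5]{weibel}. For cosimplicial complexes it yields a natural chain map
\[ \cup\colon TC(Y)\ten TC(Y')\to TC(Y\ten Y') \]
that takes $F^{-s}\ten F^{-s'}$ into $F^{-s-s'}$.
\end{itemize}

\subsection{Totalization and the abutment}

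Write $A=S_*(\Delta^\bullet)$, and let $\tau_p\in A^p_p$ be the top simplex of $\Delta^p$. The functor $\Tot$ is right adjoint to $Z\mapsto\Delta^\bullet\times Z$, with counit $\ev\colon\Delta^\bullet\times\Tot X\to X$. For a constant cosimplicial space $cZ$ we have $\Tot cZ=Z$. Bousfield's natural map \cite[\S2]{bousfield}
\[ \phi\colon H_*(\Tot X)\to\HH_*(S_*X) \]
is induced by $z\mapsto(\ev_*\nabla(\tau_p\ten z))_{p\geq0}$. It is the identity when $X$ is constant.

By definition, $E^r(X)=E^r(S_*X)$ and $F^{-s}H_*(\Tot X)=\phi^{-1}(F^{-s}\HH_*(S_*X))$. The abutment map in Theorem~\ref{T:internal} is induced by $\iota\phi$.

\subsection{Araki--Kudo operations}

For a chain complex $Y$ and $m\geq n$, the formula $q^m[y]=[e_{m-n}\ten y\ten y]$ defines a natural homomorphism $q^m\colon H_n(Y)\to H_{n+m}(\E Y)$; see \cite{may}. For a cosimplicial space $X$, let $\zeta\colon P(\Tot X)\to\Tot(PX)$ be adjoint to the map
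\[ \Delta^\bullet\times P(\Tot X)\to PX,\qquad (a,[e,f,g])\mapsto[e,\ev(a,f),\ev(a,g)]. \]
It is natural, and it is the identity when $X$ is constant. The \emph{external Araki--Kudo operation} is the homomorphism
\[ Q^m=\zeta_*\nabla_*q^m\colon H_n(\Tot X)\to H_{n+m}(\Tot PX). \]
If $X$ is a cosimplicial $\C$-space with structure map $\theta\colon PX\to X$, then the structure map of $\Tot X$ is $\Tot(\theta)\circ\zeta$. Its usual Araki--Kudo operation is therefore $\Tot(\theta)_*Q^m$.

\subsection{Universal examples and spectral sequence operations}\label{S:universal}

Cycles in $TC(Y)$ correspond to maps out of $A$, as follows. The cochain complex $CA_k$ has as basis the nondegenerate $k$-simplices of the $\Delta^p$ that contain the vertices $1,\dots,p$. These are $\tau_k$ and $d^0\tau_k$. Thus $\partial\tau_{k+1}=d^0\tau_k$ in $CA$, and $\tau=(\tau_k)_k$ is a cycle of $TC(A)$. By Dold--Kan, a cosimplicial map $A_k\to Y_{k+n}$ amounts to an arbitrary element of $CY^k_{k+n}$, the image of $\tau_k$. So evaluation at $\tau$ is an isomorphism of complexes
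\[ \Hom(A,Y)\cong TC(Y), \]
under which $F^{-s}$ consists of the maps that vanish on $\sk_{s-1}A$. In particular, a cycle $y\in TC(Y)_n$ with $n\geq0$ corresponds to a map $f_y\colon\Sigma^nA\to Y$ of cosimplicial complexes. Homologous cycles correspond to homotopic maps.

Let $n=t-s\geq0$. The chains on the Bousfield--Kan universal example \cite{bk} are
\[ D=D_{\infty st}=\Sigma^n(A/\sk_{s-1}A). \]
Let $j\colon\Sigma^nA\to D$ be the quotient map. If the cycle $y$ lies in $F^{-s}$, then $f_y=\Theta_y\,j$ for a unique $\Theta_y\colon D\to Y$. For $m\geq n$ the group $E^\infty_{-v,\,v+n+m}(\E D)$ has exactly one nonzero element $u_m$; we reprove this in Proposition~\ref{P:universal}. The \emph{external spectral sequence operation} of \cite{H1} is given on the class of $y$ by
\begin{equation}\label{E:ssop}
Q^m(\iota[y])=\E(\Theta_y)_*u_m\in E^\infty_{-v,\,v+n+m}(\E Y).
\end{equation}
The internal operation \eqref{E:v} is $\theta_*\nabla_*Q^m$, with $Y=S_*X$.

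\section{Main Theorem and Plan of the Proof}

\begin{thm}[Hackney]\label{T:external}
Let $X$ be any cosimplicial space, let $t\geq s\geq0$, and let $m\geq t-s$. The external operation $Q^m$ carries $F^{-s}H_{t-s}(\Tot X)$ into $F^{-v}H_{t-s+m}(\Tot PX)$ and induces a commutative square
\[ \xymatrix{
(F^{-s}/F^{-s-1})H_{t-s}(\Tot X) \ar[r]^-{\iota\phi} \ar[d]_{Q^m} & E^\infty_{-s,t}(X) \ar[d]^{\nabla_*Q^m}\\
(F^{-v}/F^{-v-1})H_{t-s+m}(\Tot PX) \ar[r]^-{\iota\phi} & E^\infty_{-v,\,v+t-s+m}(PX).
}\]
\end{thm}

\begin{proof}[Proof of Theorem~\ref{T:internal}]
Compose with the maps induced by $\theta\colon PX\to X$. These preserve the filtrations and commute with $\iota\phi$.
\end{proof}

The proof of Theorem~\ref{T:external} has two parts. Section~\ref{S:spaces} shows that $\phi(Q^mx)$ is the image of one universal class $\gamma_m\in\HH(\E\Sigma^nA)$. This holds exactly, and involves no filtration. Section~\ref{S:example} shows that the image of $\gamma_m$ in $\HH(\E D)$ is detected by $u_m$.

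\subsection{A note on the earlier proofs}

The reduction to universal examples comes from the sketch in \cite{turner}, where it is attributed to McClure, and from \cite{H2}. The proof in \cite{H2} passes through cosimplicial simplicial modules and shows that an algebraic form of $\zeta$ is a homology isomorphism for the universal example. For this it verifies, by two explicit calculations with shuffles, that Bousfield's map respects tensor products and coactions of $H_*(B\pi)$. It also relies on the $E^2$ computation and the strong convergence theorem of \cite{H1}. Here Lemma~\ref{L:constant}, a formal use of an adjunction, removes the need for both shuffle calculations. A finite model for $D$ removes the need for the two results of \cite{H1}.

Some ingredients of Section~\ref{S:example} are borrowed. The module $L$ and its basis are from \cite{H1}. The idea of starting with the square and working upward through the homology of $\pi$ is from \cite{H2}. We carry it out with a Gysin sequence in place of comodules; similar sequences appear in \cite[\S3]{H3}. A different naturality argument, for total power operations in homotopy limit spectral sequences, is due to Balderrama \cite{balderrama}.

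\section{From Spaces to Chain Complexes}\label{S:spaces}

We first extend $q^m$ to cosimplicial complexes. Fix $m\geq n\geq0$. The augmentation $\epsilon\colon\Sigma^nA\to\Sigma^n\K$ is a levelwise quasi-isomorphism to a constant object, so by (a)
\begin{equation}\label{E:EA}
\HH_*(\E\Sigma^nA)\cong H_*(\E\Sigma^n\K)=\Sigma^{2n}(W\tp\K).
\end{equation}
This is $\K$ in each degree $\geq2n$ and zero below. Let $\gamma_m$ be the nonzero class of degree $n+m$; it corresponds to $e_{m-n}\ten1\ten1$.

\begin{lem}\label{L:qhat}
The formula $\hat q^m[y]=\E(f_y)_*\gamma_m$ defines a natural function $\HH_n(Y)\to\HH_{n+m}(\E Y)$. It equals $q^m$ when $Y$ is constant.
\end{lem}

\begin{proof}
If $y$ and $y'$ are homologous, then $f_y$ and $f_{y'}$ are the restrictions of a map $S_*(\Delta^1)\ten\Sigma^nA\to Y$ to the two ends. Both end inclusions are sections of the projection to $\Sigma^nA$, which is a levelwise quasi-isomorphism. Hence they induce the same map on $\HH(\E(-))$, and $\hat q^m$ is well defined. Naturality follows from $f_{gy}=gf_y$. If $Y$ is constant, then $f_y$ is $\epsilon$ followed by $1\mapsto y$, so $\hat q^m[y]=[e_{m-n}\ten y\ten y]$.
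\end{proof}

\begin{lem}\label{L:constant}
Let $G$ be a functor from cosimplicial spaces to sets that takes levelwise weak equivalences to bijections. If two natural transformations $a,b\colon H_n(\Tot(-))\to G$ agree on constant cosimplicial spaces, then $a=b$.
\end{lem}

\begin{proof}
Given $X$, put $Z=\Tot X$ and consider
\[ cZ\xleftarrow{\ \pr\ }\Delta^\bullet\times Z\xrightarrow{\ \ev\ }X. \]
Since $G(\pr)$ is a bijection and $a=b$ on $cZ$, naturality gives $a=b$ on $\Delta^\bullet\times Z$. The unit of the adjunction is a section of $\Tot(\ev)$, so $\Tot(\ev)$ is surjective on homology. Naturality now gives $a=b$ on $X$.
\end{proof}

\begin{prop}\label{P:compare}
For every cosimplicial space $X$ and every $x\in H_n(\Tot X)$,
\[ \phi(Q^mx)=\nabla_*\hat q^m(\phi x)\quad\text{in }\HH_{n+m}(S_*PX). \]
\end{prop}

\begin{proof}
Both sides are natural in $X$, and by (a) the functor $X\mapsto\HH_{n+m}(S_*PX)$ inverts levelwise weak equivalences. For constant $X$, the maps $\phi$ and $\zeta$ are identities and $\hat q^m=q^m$, so both sides equal $\nabla_*q^mx$. Apply Lemma~\ref{L:constant}.
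\end{proof}

\section{The Extended Square of the Universal Example}\label{S:example}

\begin{prop}\label{P:universal}
Let $s\geq0$ and $m\geq n=t-s\geq0$. The class $\E(j)_*\gamma_m$ lies in $F^{-v}\HH_{n+m}(\E D)$, and its image under $\iota$ is the unique nonzero element $u_m$ of $E^\infty_{-v,\,v+n+m}(\E D)$.
\end{prop}

\begin{proof}
\emph{Step 1: a finite model.} Let $L$ be the cosimplicial module $A_s/\partial A_{s+1}$, and let $M=\Sigma^tL$ be $L$ placed in chain degree $t$. Simplices have no homology in positive degrees, so the projection $D\to M$ is a levelwise quasi-isomorphism. By (a), we may replace $D$ by $M$, and $j$ by the composite surjection $\rho\colon\Sigma^nA\to M$.

Since $\Delta^p$ is a cone with apex $0$, the module $\partial A^p_{s+1}$ is spanned by the boundaries of the $(s+1)$-simplices containing $0$. These relations express each $s$-simplex missing $0$, exactly once, in terms of $s$-simplices containing $0$. So $L^p$ has a basis of simplices $\{0\}\cup S$, where $S$ runs over the $s$-element subsets of $\{1,\dots,p\}$. For $1\leq k\leq p$, the coface $d^k$ maps the basis of $L^{p-1}$ onto the basis elements with $k\notin S$.

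It follows that $CL$ is one-dimensional, spanned by $\tau_s$ in degree $s$. Likewise, $C(L\ten L)^p$ has a basis of pairs $(S,S')$ with $S\cup S'=\{1,\dots,p\}$, and $\sigma$ exchanges the entries. Such a pair can have $S=S'$ only if $p=s$. Hence
\begin{equation}\label{E:free}
\text{$C(L\ten L)^p$ is zero unless $s\leq p\leq2s$, and is $\K\pi$-free if $p>s$.}
\end{equation}
In particular $C(\E M)^p=\Sigma^{2t}W\tp C(L\ten L)^p$ vanishes for $p>2s$. Thus $TC(\E M)$ has a finite filtration and is zero in degrees below $2t-2s=2n$.

\smallskip
\emph{Step 2: $\rho\ten\rho$ is an isomorphism on $\HH$.} The complex $TC(M)$ is spanned by $\rho(\tau)$. By (b), $\HH_*(M\ten M)$ is one-dimensional and is spanned by the class of
\[ \rho(\tau)\cup\rho(\tau)=(\rho\ten\rho)(\tau\cup\tau). \]
So $\rho\ten\rho$ is surjective on $\HH$. Its source $\HH_*(\Sigma^nA\ten\Sigma^nA)\cong\Sigma^{2n}\K$ is also one-dimensional, by (a).

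\smallskip
\emph{Step 3: $\E(\rho)$ is an isomorphism on $\HH$.} Let $K=\ker(\rho\ten\rho)$, so that $\HH_*(K)=0$ by Step 2. Put $K'=W\tp K$, which is the kernel of the surjection $\E(\rho)$. The exact sequence $0\to W_0\to W\to\Sigma W\to0$ of complexes of free $\K\pi$-modules gives an exact sequence
\[ 0\to K\to K'\to\Sigma K'\to0. \]
Therefore $\HH_k(K')\cong\HH_{k-1}(K')$ for every integer $k$. But in the exact sequence
\[ \HH_{k+1}(\E M)\to\HH_k(K')\to\HH_k(\E\Sigma^nA) \]
the outer terms vanish for $k<2n-1$, by Step 1 and \eqref{E:EA}. So $\HH_*(K')=0$, as required. In particular $\HH_{n+m}(\E M)\cong\K$, with generator $\E(\rho)_*\gamma_m$.

\smallskip
\emph{Step 4: the filtration.} By \eqref{E:free}, the group
\[ E^1_{-p,\,2t+i}(\E M)=H_i\bigl(W\tp C(L\ten L)^p\bigr) \]
can be nonzero only if $p=s$ and $i\geq0$, or if $p>s$ and $i=0$. Total degree $n+m$ means $p-i=t+s-m$. If $m\geq t$, we must be in the first case, so $p=s$. If $m<t$, we must be in the second, so $p=t+s-m$. Either way $p=v$. Since the filtration is finite, $F^{-v}$ is all of $\HH_{n+m}(\E M)$, and $\iota$ maps this group isomorphically onto $E^\infty_{-v,\,v+n+m}(\E M)$. Step 3 finishes the proof.
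\end{proof}

\section{Completion of the Proof of Theorem~\ref{T:external}}\label{S:completion}

\begin{proof}[Proof of Theorem~\ref{T:external}]
Let $n=t-s$ and $x\in F^{-s}H_n(\Tot X)$. Represent $\phi x$ by any cycle $y\in F^{-s}TC(S_*X)$, so that $f_y=\Theta_y\,j$. By Proposition~\ref{P:compare},
\[ \phi(Q^mx)=\nabla_*\,\E(f_y)_*\gamma_m=\nabla_*\,\E(\Theta_y)_*\bigl(\E(j)_*\gamma_m\bigr). \]
Maps of cosimplicial complexes preserve the filtration and commute with $\iota$. So Proposition~\ref{P:universal} and the definition \eqref{E:ssop} give $Q^mx\in F^{-v}$ and
\[ \iota\phi(Q^mx)=\nabla_*\,\E(\Theta_y)_*u_m=\nabla_*Q^m(\iota\phi x). \]
Finally, the same argument for $(s+1,t+1)$ shows that $Q^m$ takes $F^{-s-1}H_n$ into $F^{-v-1}H_{n+m}$, because $v(t+1,s+1,m)\geq v(t,s,m)+1$. As $Q^m$ is additive, it descends to the filtration quotients.
\end{proof}

\section{Multiplication}\label{S:mult}

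Lemma~\ref{L:constant} also gives the multiplicative results of \cite{H2}. The pairing $E^r(X)\ten E^r(X')\to E^r(X\times X')$ is the one induced by the filtered chain map
\[ TC(S_*X)\ten TC(S_*X')\xrightarrow{\ \cup\ }TC(S_*X\ten S_*X')\xrightarrow{\ \nabla\ }TC(S_*(X\times X')). \]
We identify $\Tot X\times\Tot X'$ with $\Tot(X\times X')$.

\begin{thm}[Hackney]
Let $X$ and $X'$ be cosimplicial spaces, and let $x\in F^{-s}H_*(\Tot X)$ and $x'\in F^{-s'}H_*(\Tot X')$. The cross product $x\times x'$ lies in $F^{-s-s'}$, and its image in $E^\infty_{-s-s'}(X\times X')$ is the product of $\iota\phi x$ and $\iota\phi x'$.
\end{thm}

\begin{proof}
It suffices to show that $\phi(x\times x')=\nabla_*(\phi x\cup\phi x')$ in $\HH_*(S_*(X\times X'))$ for all $x$ and $x'$. Both sides are natural in each variable, and the target inverts levelwise weak equivalences in each variable. If $X$ and $X'$ are constant, both sides are the cross product. Apply Lemma~\ref{L:constant} first in $X$, with $X'$ constant and $x'$ fixed, and then in $X'$, with $X$ and $x$ fixed.
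\end{proof}

Take $X'=X$ and compose with the map $X\times X\to PX$ given by a vertex of $E\pi$. This gives the same statement for the external product with values in $PX$. If $X$ is a cosimplicial $\C$-space, composing further with $\theta$ shows that the product on $H_*(\Tot X)$ respects the filtration and corresponds to the product on $E^\infty(X)$.

\end{document}
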